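\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\C}{\mathcal{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\NEXP}{\mathsf{NEXP}}
\newcommand{\EXP}{\mathsf{EXP}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\coNP}{\mathsf{coNP}}

\title{The existence of a derived matroid is NEXP-complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $M$ be a matroid. A derived matroid of $M$ is a matroid on its circuits in which the circuits inside any set $X$ form a flat whose rank is the nullity of $X$. Equivalently, it is an adjoint of $M^*$. We prove that it is $\NEXP$-complete to decide, from the list of circuits, whether $M$ has a derived matroid, even when $M$ has rank three. It follows, without any complexity assumption, that neither existence nor non-existence has certificates checkable in polynomial time, and that no polynomial-time rule defines a derived matroid for every matroid that has one. We also prove that the existence of a tensor product with the matroid of a complete graph is $\NEXP$-complete.
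\end{abstract}

\section{Introduction}

Let $M$ be a matroid with circuits $\C(M)$. Rota and Crapo proposed to study the dependencies among the dependencies of $M$, by means of a matroid with ground set $\C(M)$; see~\cite{Kung} for the history. A representation of $M$ provides such a matroid~\cite{Longyear,OW}. Without a representation, the natural requirement is that the circuits inside each set $X$ form a flat whose rank is the nullity of $X$. We call a matroid with this property a \emph{derived matroid} of $M$. It is the same thing as an adjoint of $M^*$ in the sense of Cheung~\cite{Cheung}, who showed that adjoints need not exist.

This leaves two basic problems: to characterize the matroids that have a derived matroid, and to construct one when it exists. The first has been studied since~\cite{Cheung}. For the second, Freij-Hollanti, Jurrius and Kuznetsova~\cite{FJK} defined a matroid $\delta M$ by a purely combinatorial procedure, and conjectured that it is an adjoint of $M^*$ whenever there is one. We show that neither problem has an efficient solution. Recall that $\NEXP$ is the class of problems solvable in nondeterministic time $2^{\mathrm{poly}}$.

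\begin{theorem}\label{thm:main}
For every language $\mathcal{L}\in\NEXP$ there is a polynomial-time algorithm that, on input $x$, lists the circuits of a matroid $M_x$ of rank three such that
\begin{enumerate}
\item if $x\in\mathcal{L}$, then $M_x$ is representable over a division ring of characteristic zero, and hence has a derived matroid;
\item if $x\notin\mathcal{L}$, then $M_x$ has no derived matroid.
\end{enumerate}
Deciding whether a matroid, given by its list of circuits, has a derived matroid is $\NEXP$-complete.
\end{theorem}

The rank cannot be lowered, as matroids of rank at most two are representable. The input is not compressed: in rank three the circuits, bases and flats can be computed from one another in polynomial time. In particular, the theorem applies to adjoints of matroids of corank three given by their bases. Since $\NP\neq\NEXP$ is a theorem, the resulting lower bounds are unconditional. We know of no earlier published determination of the complexity of this problem.

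The proof has two main ingredients. The first is that a derived matroid of a parallel extension of $M$ decides which noncommutative expressions of polynomial length vanish, and does so consistently with the axioms of a ring without zero divisors. The second is a short list of equations that imposes the constraints of an exponentially large tiling problem on these expressions. The difficulty here is that we move the constraints around by conjugation, whereas a tiling is not invariant under translation. We overcome it by secret sharing.

Section~\ref{sec:prelim} contains the preliminaries, and Section~\ref{sec:earlier} reviews earlier work. In Section~\ref{sec:pres} we turn a tiling problem into equations, and in Section~\ref{sec:matroid} we turn these into a matroid. Section~\ref{sec:arith} develops arithmetic inside a derived matroid, and Section~\ref{sec:tiling} uses it to prove Theorem~\ref{thm:main}. In Section~\ref{sec:comparison} we draw the consequences for earlier constructions. Section~\ref{sec:further} lists some open questions.

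\section{Preliminaries on matroids and tilings}\label{sec:prelim}

We follow~\cite{Oxley} for matroid terminology. For a matroid $M$ on $E$ and $X\subseteq E$, we write $n(X)=|X|-\rk(X)$ for the nullity of $X$, and $\C(X)$ for the set of circuits contained in $X$. Vector spaces over division rings are left vector spaces.

\begin{definition}\label{def:derived}
A matroid $N$ on $\C(M)$ is a \emph{derived matroid} of $M$ if, for every $X\subseteq E$, the set $\C(X)$ is a flat of $N$ of rank $n(X)$.
\end{definition}

We will often use the following immediate consequence, for $A\subseteq\C(M)$:
\begin{equation}\label{eq:new}
\text{a circuit with an element outside $\textstyle\bigcup A$ does not lie in $\cl_N(A)$.}
\end{equation}

\begin{definition}
A \emph{tiling problem} $\Pi$ consists of a finite set $\Theta$ of tiles, a tile $\theta_0\in\Theta$, an integer $d\geq1$ written in unary, and a set $F\subseteq\Theta\times\Theta\times G$, where
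\[G=\{(2^j,0),\,(0,2^j): 0\leq j\leq d\}\subseteq\Z^2.\]
A \emph{tiling} of a set $R\subseteq\Z^2$ containing the origin is a map $\tau:R\to\Theta$ such that $\tau(0)=\theta_0$ and $(\tau(w),\tau(w+g),g)\notin F$ whenever $g\in G$ and $w,w+g\in R$. We put $R_d=\{0,\dots,2^d\}^2$.
\end{definition}

\begin{lemma}\label{lem:tiling}
For every $\mathcal{L}\in\NEXP$ there is a polynomial-time map $x\mapsto\Pi$ such that $\Z^2$ has a tiling if $x\in\mathcal{L}$, and $R_d$ has no tiling if $x\notin\mathcal{L}$.
\end{lemma}
\begin{proof}
By~\cite[Theorem 6.1.2]{BGG}, the following problem is $\NEXP$-hard. We are given $d$ in unary, a set of tiles with horizontal and vertical adjacency rules, and an initial segment of the bottom row of length at most $d$. We must decide whether this segment extends to a legal assignment of tiles to the torus $(\Z/2^d\Z)^2$.

For each position of the segment, add a marked copy of its tile that obeys the rules of the original. Require each marked tile but the last to have the next one on its right, and let $\theta_0$ be the first. Put the forbidden adjacencies in $F$, together with all $(\theta,\theta',g)$ such that $\theta\neq\theta'$ and $g\in\{(2^d,0),(0,2^d)\}$. A solution on the torus lifts to a tiling of $\Z^2$. A tiling of $R_d$ agrees on opposite sides of the square, so it gives a solution on the torus.
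\end{proof}

\section{Earlier work on derived matroids}\label{sec:earlier}

\subsection{Longyear and Oxley--Wang}

Longyear~\cite{Longyear} defined a derived matroid for binary matroids, and Oxley and Wang~\cite{OW} for represented matroids. Dual versions appear in~\cite{BC,JP}. The construction does not need commutativity.

\begin{lemma}\label{lem:rep}
A matroid that is representable over a division ring has a derived matroid.
\end{lemma}
\begin{proof}
For each circuit $C$, choose a linear relation with support $C$ among the representing vectors. The relations supported in $X$ form a space of dimension $n(X)$. This space is spanned by the relations chosen for $\C(X)$, and it contains no other chosen relation. So the matroid of the chosen relations is a derived matroid.
\end{proof}

\subsection{Adjoints}

The unions of circuits of $M$ are the complements of the flats of $M^*$. Definition~\ref{def:derived} therefore says that $N$ is an adjoint of $M^*$; see~\cite[Section 2]{FTW}. Matroids of rank at most three have adjoints, and the V\'amos matroid has none~\cite{Cheung}. Alfter, Kern and Wanka~\cite{AKW} showed that the dual of the non-Desargues matroid has no adjoint. In our terms, the non-Desargues matroid is a matroid of rank three with no derived matroid. Grace~\cite{Grace} proved that having an adjoint is preserved under minors.

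\subsection{The combinatorial derived matroid}

The construction in~\cite{FJK} begins with the family
\[\mathcal{A}_0=\{A\subseteq\C(M): |A|>n(\textstyle\bigcup A)\}.\]
It repeatedly adds supersets and the sets demanded by the elimination axiom, until the family stabilizes. The result is the family of dependent sets of a simple matroid $\delta M$. Shin~\cite{Shin} applies the same procedure to a larger initial family. The next lemma relates these conditions to Definition~\ref{def:derived}. The argument is standard; compare~\cite{BC,FTW}.

\begin{lemma}\label{lem:A0}
A matroid $N$ on $\C(M)$ is a derived matroid if and only if it is simple, has rank $n(E)$, and every member of $\mathcal{A}_0$ is dependent in it.
\end{lemma}
\begin{proof}
The conditions are clearly necessary. Assume that they hold, and let $B$ be a basis of $X\subseteq E$. We show, by induction on $|C\setminus B|$, that each $C\in\C(X)$ is spanned by the fundamental circuits of $B$ in $X$.

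Suppose that $|C\setminus B|\geq2$, and choose $W$ with $C\subseteq W\subseteq C\cup B$ and $n(W)=2$. Take $e\in C\setminus B$, a circuit $C'\subseteq W-e$, an element $f\in C'\setminus B$, and a circuit $C''\subseteq W-f$. These three circuits are distinct and form a member of $\mathcal{A}_0$. As $N$ is simple, $C\in\cl_N\{C',C''\}$. The induction hypothesis applies to $C'$ and $C''$.

It follows that the fundamental circuits of any basis of $M$ form a basis of $N$, and hence that $\C(X)$ has rank $n(X)$. Finally, let $C$ be a circuit and $e\in C\setminus X$. Extend $C-e$ to a basis of $E-e$. Then $C$ is one of the fundamental circuits of this basis, and the others span $\C(E-e)\supseteq\C(X)$. So $\C(X)$ is a flat.
\end{proof}

\subsection{Tensor products and division rings}

A \emph{tensor product} of matroids $M_1$ and $M_2$ is a matroid on $E(M_1)\times E(M_2)$ in which $\rk(X\times Y)=\rk(X)\rk(Y)$ for all $X,Y$~\cite{LV}. B\'erczi, Geh\'er, Imolay, Lov\'asz, Padr\'o and Schwarcz~\cite{BGILPS} proved that a connected matroid is representable over a division ring if and only if it has iterated tensor products with $U_{2,3}$ of all orders. They also showed that the non-Desargues matroid has no tensor product with $M(K_4)$. Section~\ref{sec:arith} can be viewed as a coordinatization in this spirit, carried out inside a single product with polynomially many elements.

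Representability over division rings is undecidable, as K\"uhne, Pendavingh and Yashfe~\cite{KPY} showed using von Staudt constructions. Our Section~\ref{sec:matroid} is a variant of these constructions. Encoding group actions by conjugation in a division ring goes back to Macintyre~\cite{Macintyre}. Tilings are encoded by difference equations in~\cite{PSW}, over rings of sequences, which have zero divisors. The idea of multiplying additively shared secrets two shares at a time comes from secure computation~\cite{Maurer,IKOS}.

\section{Construction of the presentation}\label{sec:pres}

\begin{definition}
A \emph{presentation} consists of a finite set of \emph{names}, one of which is $1$, and a finite list of \emph{relations} $a+b=c$ or $a\cdot b=c$ between names. Each relation is marked with a \emph{type}, which is one of the eight pairs
\[(\lambda,\mu),\ (\lambda,\lambda^{-1}),\ (\lambda,1-\lambda),\ (\lambda,1),\ (1,\lambda),\ (1,1),\ (\omega,\lambda_0),\ (\lambda_0,\omega).\]
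The first six lie in the rational function field $\Q(\lambda,\mu)$. The last two lie in the division ring of fractions of the Ore domain $\Q(\lambda_i:i\in\Z)[\omega^{\pm1}]$, where $\omega\lambda_i=\lambda_{i+1}\omega$.

A \emph{generic solution} assigns to the names elements of a division ring of characteristic zero, with $1\mapsto1$, so that all relations hold. In addition, for each relation there must be an isomorphism from the division ring generated by $a,b$ to the one generated by the type, taking $(a,b)$ to the type.
\end{definition}

Fix a tiling problem $\Pi$. We would like to use the indicator $T^\theta(w)\in\{0,1\}$ of the event that $w$ carries the tile $\theta$, and to obtain $T^\theta(w)$ from $T^\theta(0)$ by conjugation. This is impossible, since conjugation fixes $0$ and $1$. Instead we write $T^\theta$ as a sum of three shares, any two of which are generic, and we use only equations that involve at most two shares.

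An \emph{array} is a symbol $x$ that stands for a family $(x(w))_{w\in\Z^2}$. We use the following arrays:
\begin{itemize}
\item the \emph{shares} $A_i^\theta$, for $i\in\{1,2,3\}$ and $\theta\in\Theta$;
\item the \emph{running sums} $S^\varphi_0,\dots,S^\varphi_8$ for each $\varphi\in F$, where we put $S_9^\varphi=S_0^\varphi$;
\item the running sums $S^*_0,\dots,S^*_{3|\Theta|}$.
\end{itemize}
The \emph{local equations} are
\begin{align}
S_l^\varphi(w)&=S_{l-1}^\varphi(w)+A_i^\theta(w)A_j^{\theta'}(w+g),\label{E1}\\
S_l^*(w)&=S_{l-1}^*(w)+A_i^\theta(w),\label{E2}\\
S^*_{3|\Theta|}(w)&=S_0^*(w)+1.\label{E3}
\end{align}
In~\eqref{E1}, $\varphi=(\theta,\theta',g)\in F$, and $l=1,\dots,9$ enumerates the pairs $(i,j)$. In~\eqref{E2}, $l=1,\dots,3|\Theta|$ enumerates the pairs $(i,\theta)$.

Each local equation will be translated by its own group of conjugations. To make these groups agree on the arrays that they have in common, we split each array $x$ into two \emph{halves} $x'$ and $x''$. We introduce a \emph{shift} $\sigma_\varepsilon$ for each local equation $\varepsilon$, and a shift $\nu_u$ for each half $u$. The shift $\nu_u$ \emph{controls} $u$, and $\sigma_\varepsilon$ controls both halves of each array that occurs in $\varepsilon$. Two shifts are \emph{linked} if they are equal, or if they are $\sigma_\varepsilon$ and $\nu_u$ where $\sigma_\varepsilon$ controls $u$.

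\begin{definition}\label{def:P}
The presentation $P(\Pi)$ has the name $1$, names $x(g),x'(g),x''(g)$ for each array $x$ and $g\in G\cup\{0\}$, and names $\alpha_g,\bar\alpha_g$ for each shift $\alpha$ and $g\in G$. Its relations are listed below. In (R2)--(R5), an equation that involves two operations is split into two relations, using a new name for the intermediate value.
\begin{itemize}
\item[(R1)] $x'(g)+x''(g)=x(g)$, of type $(\lambda,\mu)$.
\item[(R2)] $\alpha_g\bar\alpha_g=1$ and $\bar\alpha_g\alpha_g=1$, of type $(\lambda,\lambda^{-1})$. Also $\alpha_g\beta_h=\beta_h\alpha_g$ for linked $\alpha,\beta$ with $(\alpha,g)\neq(\beta,h)$, of type $(\lambda,\mu)$.
\item[(R3)] $\alpha_g\,u(h)=u(g+h)\,\alpha_g$ whenever $\alpha$ controls $u$, $h\in\{0,g\}$ and $g+h\in G$. The two products have types $(\omega,\lambda_0)$ and $(\lambda_0,\omega)$.
\item[(R4)] The local equations at $w=0$. The type is $(\lambda,1)$ for~\eqref{E3}, and $(\lambda,\mu)$ for all other operations.
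\item[(R5)] $\big(A_1^{\theta_0}(0)+A_2^{\theta_0}(0)\big)+A_3^{\theta_0}(0)=1$, with types $(\lambda,\mu)$ and $(\lambda,1-\lambda)$.
\item[(R6)] $a\cdot1=a$ and $1\cdot a=a$ for every name $a$, including the new ones. The types are $(\lambda,1)$ and $(1,\lambda)$, or $(1,1)$ if $a$ is the name $1$.
\end{itemize}
\end{definition}

This presentation can be written down in polynomial time.

\begin{proposition}\label{prop:solution}
If $\Z^2$ has a tiling, then $P(\Pi)$ has a generic solution.
\end{proposition}
\begin{proof}
Let $\tau$ be a tiling. Put $T^\theta(w)=1$ if $\tau(w)=\theta$, and $T^\theta(w)=0$ otherwise. Let $L$ be the field of rational functions over $\Q$ in the independent variables $A_1^\theta(w)$, $A_2^\theta(w)$ and $S_0^\varphi(w)$, where $\varphi\in F\cup\{*\}$. Put $A_3^\theta=T^\theta-A_1^\theta-A_2^\theta$, and define the other running sums by~\eqref{E1} and~\eqref{E2}. Equation~\eqref{E1} also holds for $l=9$, because $T^\theta(w)T^{\theta'}(w+g)=0$. Equation~\eqref{E3} holds because $\sum_\theta T^\theta(w)=1$.

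We say that an action of $\Z^2$ by field automorphisms \emph{translates} a family $x$ if each $g$ sends $x(w)$ to $x(w+g)$. Let $\varepsilon$ be a local equation, and let $S^\varphi_l$ be the running sum on its right side. Some index $i_0\in\{1,2,3\}$ is not the index of a share in $\varepsilon$. The field $L$ is freely generated by the entries of the arrays
\begin{equation}\label{eq:free}
A_i^\theta\ \ (i\neq i_0,\ \theta\in\Theta),\qquad S_l^\varphi,\qquad S_0^\psi\ \ (\psi\neq\varphi).
\end{equation}
Let $\sigma_\varepsilon$ be the action that translates these arrays. It translates every array on the right side of $\varepsilon$, and hence also the array on the left side.

Adjoin new independent variables $x'(w)$ for all arrays $x$, and call the resulting field $L'$. Put $x''=x-x'$. Extend each $\sigma_\varepsilon$ to $L'$ by translating all the families $x'$. For a half $u$ of $x$, let $L_u$ be the field generated by $L$ and the entries of $y'$ for all arrays $y\neq x$. Then $L'$ is freely generated over $L_u$ by the entries of $u$. Let $\nu_u$ be the action that fixes $L_u$ pointwise and translates $u$. If $\sigma_\varepsilon$ controls $u$, then it translates $u$ and preserves $L_u$. So it commutes with $\nu_u$.

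Let $H$ be the group with generators $\alpha_g$, for shifts $\alpha$ and $g\in G$, and with relations saying that $\alpha_g$ and $\beta_h$ commute when $\alpha$ and $\beta$ are linked. By the above, $H$ acts on $L'$, with $\alpha_g$ acting as the element $g$ does under $\alpha$. Groups defined by commutations of generators are bi-orderable~\cite{DT}. Hence the Mal'cev--Neumann ring $D=L'((H))$ of series with well-ordered support, in which $\gamma f=\gamma(f)\gamma$ for $\gamma\in H$ and $f\in L'$, is a division ring~\cite[Theorem 14.21]{Lam}. With $\bar\alpha_g=\alpha_g^{-1}$, all relations hold in $D$.

It remains to check the types. In (R1), $x(g)$ is a non-constant element of $L$, and $x'(g)$ is transcendental over $L$. The types in (R4) and (R5) can be read off from the free generators of $L$; for the product in~\eqref{E1}, use~\eqref{eq:free} and $g\neq0$. The types in (R2) are correct because the generators of $H$ are independent in its abelianization, and distinct elements of $H$ are linearly independent over $L'$.

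In (R3), the conjugates of $u(h)$ by powers of $\alpha_g$ are the algebraically independent elements $u(h+jg)$, $j\in\Z$. The field that they generate, together with $\alpha_g^{\pm1}$, therefore generates a copy of $\Q(\lambda_i:i\in\Z)[\omega^{\pm1}]$. An embedding of an Ore domain in a division ring extends to its ring of fractions, so the types in (R3) are correct. Finally, the types already checked show that every name other than $1$ is transcendental over $\Q$. This gives (R6).
\end{proof}

\section{Construction of the matroid}\label{sec:matroid}

We now associate a matroid to $P=P(\Pi)$. The point requiring care is that we must compute it without knowing a tiling.

Suppose first that we have a generic solution in $D$. We list some vectors, as labelled elements of a matroid, in a $D$-space whose basis consists of a symbol $e$ and the \emph{free symbols} introduced below. Some of the vectors are called \emph{registers}, and every free symbol is a register. A \emph{line with label $a$} is a designated triple $(p,q,r)$ of registers in which $p,q$ are independent and $r=ap+q$.

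\begin{enumerate}
\item For each name $a$, take free symbols $p_a,q_a$ and the register $r_a=ap_a+q_a$. The \emph{standard line} $(p_a,q_a,r_a)$ has label $a$.

\item For each relation $a\cdot b=c$, take new free symbols $p_1,p_2,p_3$ and the registers
\[p_{12}=bp_1+p_2,\qquad p_{23}=ap_2+p_3,\qquad p_{123}=ap_{12}+p_3=cp_1+p_{23}.\]
The lines $(p_1,p_2,p_{12})$, $(p_2,p_3,p_{23})$, $(p_{12},p_3,p_{123})$ and $(p_1,p_{23},p_{123})$ have labels $b,a,a,c$.

For each relation $a+b=c$, take new free symbols $p_1,p_2$ and the registers
\[p_{12}=bp_1+p_2,\qquad p'_{12}=ap_1+p_{12}=cp_1+p_2.\]
The lines $(p_1,p_2,p_{12})$, $(p_1,p_{12},p'_{12})$ and $(p_1,p_2,p'_{12})$ have labels $b,a,c$.

Once more, take new free symbols $p_1,p_2$, the register $p_1+p_2$, and the lines $(p_1,p_2,p_1+p_2)$ and $(p_2,p_1,p_1+p_2)$, both with label $1$. We count this as one extra relation, whose only name is $1$.

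\item For each line $(p,q,r)$ from step 2, with label $a$, take new free symbols $f,f'$ and the registers $af+q$, $af+f'$ and $ap_a+f'$. They give a \emph{chain} of lines with label $a$:
\[(p,q,r),\ (f,q,af+q),\ (f,f',af+f'),\ (p_a,f',ap_a+f'),\ (p_a,q_a,r_a).\]
Add the four \emph{centres} $f-p$, $f'-q$, $f-p_a$ and $f'-q_a$, one for each step of the chain.

\item Add $e$, and add $\bar p=p-e$ for every register $p$.
\end{enumerate}

The \emph{block} of a relation consists of $e$, the vectors created for the relation in steps 2 and 3, the registers on the standard lines of its names, and the vectors $\bar p$ for all these registers $p$.

\begin{lemma}\label{lem:block}
Every circuit of size at most three among these vectors lies in a block.
\end{lemma}
\begin{proof}
A basis symbol that occurs in one vector of a circuit occurs in at least two. Each element other than $e$ was created either for a name or for a relation, where we count $\bar p$ with $p$. An element created for a name involves a free symbol of that name, and no other free symbols. An element created for a relation involves a free symbol of that relation, and its other free symbols belong to that relation or to its names.

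Suppose that the circuit contains an element created for a relation. Then it contains two elements created for that relation. There is no room for the two elements that another relation, or a name not in this relation, would require. If the circuit contains no such element, then for the same reason it involves only one name. Every name occurs in a relation.
\end{proof}

The coordinates of the vectors in a block lie in the division ring generated by the operands of its relation. So the matroid of a block depends only on the operation, on the type, and on which of the three names coincide. It can be obtained by substituting the type for the operands, without reference to a solution. There are finitely many cases, and we store them in a fixed table.

\begin{definition}
Let $E_0$ be the set of labels of the elements in steps 1--4. Suppose that there is a matroid of rank three on $E_0$ such that every circuit of size at most three lies in a block, and its restriction to each block is the truncation to rank three of the tabulated matroid. This matroid is then unique, and we call it $M(P)$. Otherwise $M(P)$ is undefined.
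\end{definition}

In polynomial time we can decide whether $M(P)$ is defined and, if so, list its circuits. It has no loops. Whether or not a solution exists, sets of at most three elements in a block are independent in $M(P)$ exactly when the vectors obtained from the type are independent.

\begin{proposition}\label{prop:matroid}
If $P$ has a generic solution in $D$, then $M(P)$ is defined and is representable over $D$.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:block}, $M(P)$ is the truncation to rank three of the matroid of the listed vectors. Write these as rows. It suffices to find a rational matrix $B$ with three columns such that $VB$ is invertible for every matrix $V$ formed by three independent listed vectors.

For a single $V$, a coordinate projection works. If $VB_0$ is invertible, then $V(B_0+\kappa B_1)$ is singular for at most three $\kappa\in\Q$. Indeed, a left null vector is an eigenvector of $VB_1(VB_0)^{-1}$ with the central eigenvalue $-\kappa^{-1}$, and eigenvectors for distinct central eigenvalues are independent. So if $B_0$ works for some triples and $B_1$ works for one more, then $B_0+\kappa B_1$ works for all of them, for all but finitely many $\kappa$. The claim follows by induction.
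\end{proof}

\section{Arithmetic in a derived matroid}\label{sec:arith}

Assume that $M_0=M(P)$ is defined. For $k\geq2$, let $M_0^{(k)}$ be the matroid on $E_0\times\{0,\dots,k-1\}$ obtained by replacing each element by $k$ parallel copies. We call $0,\dots,k-1$ the \emph{vertices}.

\subsection{Networks}

An \emph{equation} is a formal symbol $p(i)=p(j)$, where $p\in E_0$ and $i,j$ are vertices. We identify it with $p(j)=p(i)$. The reader may think of the vertices as vectors in a three-dimensional space, and of the elements of $M_0$ as linear forms.

\begin{definition}
A \emph{network matroid} is a matroid on the set of equations with the following properties. We write $\Gamma\vdash\phi$ for $\phi\in\cl(\Gamma)$.
\begin{itemize}
\item[(N1)] Each $p(i)=p(i)$ is a loop, and $\{p(i)=p(j),\,p(j)=p(l)\}\vdash p(i)=p(l)$.
\item[(N2)] If $p\in\cl_{M_0}(Y)$, then $\{q(i)=q(j):q\in Y\}\vdash p(i)=p(j)$.
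\item[(N3)] Let $Y$ be independent in $M_0$, and let $i_q\neq j$ for $q\in Y$. Then the set $Z=\{q(j)=q(i_q):q\in Y\}$ is independent after contracting all equations that do not involve $j$.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:network}
A network matroid exists if $M_0^{(k)}$ has a derived matroid, or if $M_0$ has a tensor product with $M(K_k)$.
\end{lemma}
\begin{proof}
In both cases we add the equations $p(i)=p(i)$ as loops.

Let $N$ be a derived matroid of $M_0^{(k)}$. For $i\neq j$, identify $p(i)=p(j)$ with the circuit $\{(p,i),(p,j)\}$. Put $\C_i=\C(E_0\times\{i\})$. Contract $\bigcup_i\C_i$ in $N$, and restrict to the equations.

Property (N1) holds because three parallel elements have nullity two and $N$ is simple. For (N2), we may assume that $i\neq j$ and that $C=Y\cup\{p\}$ is a circuit with $p\notin Y$. The set $C\times\{i,j\}$ has nullity $|C|+1$. By~\eqref{eq:new}, the equations $q(i)=q(j)$ for $q\in Y$, followed by the circuits $C\times\{i\}$ and $C\times\{j\}$, are independent in $N$. There are $|C|+1$ of them, so they span $\C(C\times\{i,j\})$. This flat contains $p(i)=p(j)$.

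For (N3), let $S$ consist of the equations not involving $j$ and the members of $\C_i$ for $i\neq j$. Extend $Y$ to a basis of $M_0$. Add to $S$ first the members of $Z$, and then the fundamental circuits of this basis in the $j$-th copy. Each added circuit contains a new element, so by~\eqref{eq:new},
\[\rk_N(S\cup Z\cup\C_j)\geq\rk_N(S)+|Z|+n(E_0)\geq\rk_N(S\cup\C_j)+|Z|.\]

In a tensor product, identify $p(i)=p(j)$ with the pair $(p,ij)$. Then (N1) and (N2) are immediate. For (N3), we may assume that $Y$ is a basis. The equations not involving $j$ have rank $3(k-2)$. By (N1) and (N2), adding the three equations of $Z$ gives a spanning set, which has rank $3(k-1)$.
\end{proof}

For the rest of this section we fix a network matroid. We argue in a \emph{context} $\Gamma$, which is a set of equations, and say that $\phi$ is \emph{true} if $\Gamma\vdash\phi$. To \emph{introduce} a vertex $j\neq0$, not used so far, is to add to the context a set $Z$ as in (N3). If $\Gamma$ and $\phi$ do not involve $j$, then (N3) gives
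\begin{equation}\label{eq:cons}
\Gamma\cup Z\vdash\phi\quad\Longleftrightarrow\quad\Gamma\vdash\phi.
\end{equation}
We may therefore introduce vertices during an argument and discard them afterwards. We assume that there are enough unused vertices, and count them in Proposition~\ref{prop:ring}.

\begin{lemma}[Substitution]\label{lem:subst}
Suppose that $\Gamma\vdash\phi$, where $\Gamma$ and $\phi$ involve only the vertices in $I$, and $3|I|\leq k$. Then $\pi\Gamma\vdash\pi\phi$ for every map $\pi$ from $I$ to the vertices.
\end{lemma}
\begin{proof}
Suppose first that $\pi(I)\cap I=\emptyset$. For each $i\in I$, add to $\pi\Gamma$ the equations $q(i)=q(\pi i)$, for $q$ in a basis of $M_0$. By (N2), $p(i)=p(\pi i)$ is now true for all $p$. Hence $\Gamma$ is true, so $\phi$ is true, and so $\pi\phi$ is true. Applying~\eqref{eq:cons} once for each $i\in I$ gives $\pi\Gamma\vdash\pi\phi$. In general, factor $\pi$ through a copy of $I$ that is disjoint from $I\cup\pi(I)$.
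\end{proof}

\subsection{Operations on vertices}

Write $x\equiv y$ for the equation $e(x)=e(y)$. For a register $p$ and a vertex $x$, let $x^p$ denote a vertex with
\[e(x^p)=e(x),\qquad \bar p(x^p)=\bar p(0).\]
Such a vertex can be introduced. Any two such vertices agree on $p$, since $\{e,p,\bar p\}$ is a circuit. We say that a vertex $\xi$ \emph{holds $x$ in $p$} if $p(\xi)=p(x^p)$ is true. The following facts are immediate.
\begin{itemize}
\item If $\xi$ holds $x$ in $p$, then it holds $y$ in $p$ if and only if $x\equiv y$.
\item A vertex $\xi$ holds $0$ in $p$ if and only if $p(\xi)=p(0)$.
\item We can introduce a vertex holding prescribed vertices in independent registers.
\item Given $\xi$ and $p$, we can introduce a vertex $x$ that $\xi$ holds in $p$, by means of the equations $p(x)=p(\xi)$ and $\bar p(x)=\bar p(0)$.
\end{itemize}

\begin{lemma}\label{lem:copy}
Let $p,p'$ be independent registers in a block, and let $o$ be an element of that block that is a nonzero multiple of $p-p'$. If $\xi$ holds $x$ in $p$ and $o(\xi)=o(0)$, then $\xi$ holds $x$ in $p'$.
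\end{lemma}
\begin{proof}
The elements $e,\bar p,\bar p'$ are independent. Introduce $\zeta$ with $e(\zeta)=e(x)$, $\bar p(\zeta)=\bar p(0)$ and $\bar p'(\zeta)=\bar p'(0)$. It serves both as $x^p$ and as $x^{p'}$. Since $p-p'=\bar p-\bar p'$, we have $o(\zeta)=o(0)$. Thus $\xi$ and $\zeta$ agree on $p$ and on $o$, and hence on $p'$.
\end{proof}

Let $\ell=(p,q,r)$ be a line, and let $x,y$ be vertices. Introduce a vertex $\xi$ that holds $x$ in $p$ and $y$ in $q$. Then introduce a vertex $x\circ_\ell y$ that $\xi$ holds in $r$. Any two of $p,q,r$ span the third. So a vertex that holds two of $x$, $y$, $x\circ_\ell y$ in their respective registers also holds the third. In particular, any two of these three vertices determine the third up to $\equiv$.

\begin{lemma}
If $\ell$ and $\ell'$ have the same label, then $x\circ_\ell y\equiv x\circ_{\ell'}y$.
\end{lemma}
\begin{proof}
Every line is joined to its standard line by a chain, so it suffices to treat consecutive lines of a chain. Suppose that they are $\ell=(p,q,r)$ and $\ell'=(p',q,r')$. The registers $p,q,p'$ are independent, and hence so are $r,r'$. The centre $o$ of this step is a nonzero multiple both of $p-p'$ and of $r-r'=a(p-p')$.

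Introduce $\xi$ holding $x$ in $p$ and $y$ in $q$, and with $o(\xi)=o(0)$. It holds $x\circ_\ell y$ in $r$. By Lemma~\ref{lem:copy}, it holds $x$ in $p'$ and $x\circ_\ell y$ in $r'$, which proves the claim. For a step from $(p,q,r)$ to $(p,q',r')$ the argument is the same, using $r-r'=q-q'$.
\end{proof}

We may now write $\circ_a$ for the operation of any line with label $a$. Define
\[x+y=x\circ_1y,\qquad a(x)=x\circ_a0.\]

\begin{lemma}\label{lem:laws}
Up to $\equiv$, addition of vertices is associative, commutative and cancellative, with neutral element $0$. We have $1(x)\equiv x$, and for every name $a$,
\[a(0)\equiv0,\qquad a(x+y)\equiv a(x)+a(y).\]
A relation $a\cdot b=c$ gives $a(b(x))\equiv c(x)$, and a relation $a+b=c$ gives $a(x)+b(x)\equiv c(x)$. The proof of each law introduces a bounded number of vertices.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:copy} to the registers $q_a,r_a$ with $o=p_a$. This gives $0\circ_ay\equiv y$, and in particular $a(0)\equiv0$. The two lines of the extra relation show that $x+y\equiv y+x$. So $0$ is neutral and $1(x)\equiv x$. Cancellation was observed above.

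For a relation $a\cdot b=c$, introduce a vertex holding $x,y,z$ in $p_1,p_2,p_3$. Computing in two ways what it holds in $p_{123}$, we find
\begin{equation}\label{eq:prod}
(x\circ_by)\circ_az\equiv x\circ_c(y\circ_az).
\end{equation}
With $y=z=0$, this is $a(b(x))\equiv c(x)$. We also apply~\eqref{eq:prod} to the relations (R6). For $1\cdot1=1$ it is associativity. For $1\cdot a=a$ and $y=0$, it says that $a(x)+z\equiv x\circ_az$. For $a\cdot1=a$ and $z=0$, it says that $a(x+y)\equiv x\circ_aa(y)$, which is therefore $a(x)+a(y)$.

For a relation $a+b=c$, a vertex holding $x,0$ in $p_1,p_2$ holds both $x\circ_ab(x)$ and $c(x)$ in $p'_{12}$. So $a(x)+b(x)\equiv c(x)$.
\end{proof}

\subsection{Terms}

A \emph{term} is an expression built from $0$ and the names by sums and products. Its \emph{size} is its number of symbols. We evaluate a term at a vertex $x$ by the rules
\[0(x)=0,\qquad(t+t')(x)=t(x)+t'(x),\qquad(tt')(x)=t(t'(x)).\]
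Evaluating a term of size $m$ introduces $O(m)$ vertices. If $x\equiv y$, then $t(x)\equiv t(y)$ for any two evaluations.

Write $t\approx t'$ if $t(x)\equiv t'(x)$ is true when we start from the empty context and a vertex $x\neq0$, and evaluate both terms. By Lemma~\ref{lem:subst}, this does not depend on which vertices are used.

\begin{proposition}\label{prop:ring}
There is an absolute constant $C_1$ such that, if $k\geq C_1m^2$, the following statements hold whenever all the terms in them have size at most $m$.
\begin{enumerate}
\item The relation $\approx$ is an equivalence relation. Replacing a subterm by an equivalent one gives an equivalent term.
\item The relations of $P$ hold for $\approx$. So do the two associative laws, the two distributive laws, commutativity and cancellation for addition, and the laws $t+0\approx1t\approx t1\approx t$ and $0t\approx t0\approx0$.
\item $1\not\approx0$.
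\item If $tt'\approx0$, then $t\approx0$ or $t'\approx0$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) For transitivity, evaluate all three terms, and discard the evaluation of the middle one by~\eqref{eq:cons}. If $t\approx t'$, then Lemma~\ref{lem:subst} gives $t(y)\equiv t'(y)$ for any vertex $y$ in any context. This proves the claim about subterms.

(2) By induction on $t$, Lemma~\ref{lem:laws} gives $t(0)\equiv0$ and $t(x+y)\equiv t(x)+t(y)$. This yields $t0\approx0$ and $t(t'+t'')\approx tt'+tt''$. The induction has $O(m)$ steps, each introducing $O(m)$ vertices. The other laws follow directly from Lemma~\ref{lem:laws} and the rules of evaluation. They need only $O(m)$ vertices, as do the remaining parts of this proof.

(3) By (N3), the equation $x\equiv0$ is not a loop.

(4) Suppose that $tt'\approx0$ and $t\not\approx0$. Let $\Gamma$ be an evaluation of $t'$ at $x$, with result $y$. Let $\Delta$ be an evaluation of $t$ at $x'$, with result $z$. Choose them so that they have only the vertex $0$ in common. Since $tt'\approx0$ and $t\not\approx0$, we obtain from~\eqref{eq:cons} that
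\[\Gamma\cup\Delta\cup\{y\equiv x'\}\vdash z\equiv0,\qquad \Gamma\cup\Delta\not\vdash z\equiv0.\]
The exchange axiom for matroid closure now gives
\[\Gamma\cup\Delta\cup\{z\equiv0\}\vdash y\equiv x'.\]
Substitute $0$ for $x'$ and for all vertices of $\Delta$. The members of $\Delta\cup\{z\equiv0\}$ become loops, so $\Gamma\vdash y\equiv0$. That is, $t'\approx0$.
\end{proof}

\section{Recovering a tiling}\label{sec:tiling}

\begin{proposition}\label{prop:sound}
There is an absolute constant $C_2$ with the following property. If $M_0=M(P(\Pi))$ is defined and has a network matroid with $k\geq C_2|\Theta|^2d^2$ vertices, then $R_d$ has a tiling.
\end{proposition}
\begin{proof}
Every term below, including those in intermediate steps, has size $O(|\Theta|d)$. So we may use Proposition~\ref{prop:ring} freely.

For a shift $\alpha$ and a word $W=g_1\cdots g_l$ over $G$ with $l\leq2d+1$, put
\[\alpha_W[t]=\alpha_{g_1}\cdots\alpha_{g_l}\;t\;\bar\alpha_{g_l}\cdots\bar\alpha_{g_1}.\]
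By (R2), this operation preserves sums, products and $1$, up to $\approx$. Moreover, $\alpha_g[\beta_h[t]]\approx\beta_h[\alpha_g[t]]$ if $\alpha$ and $\beta$ are linked. By (R3), if $\alpha$ controls $u$, then
\begin{equation}\label{eq:conj}
\alpha_g[u(0)]\approx u(g),\qquad\text{and}\qquad\alpha_g[u(g)]\approx u(2g)\ \text{ if }2g\in G.
\end{equation}

Let $u$ be a half, and put $\nu=\nu_u$. Up to $\approx$, the term $\nu_W[u(0)]$ is unchanged when the letters of $W$ are permuted. By~\eqref{eq:conj}, it is also unchanged when two final letters $gg$ are replaced by $2g\in G$. These moves reduce $W$ to a word in which no letter is repeated, except possibly $(2^d,0)$ and $(0,2^d)$. Such a word is determined, up to order, by the sum $w$ of its letters. We may therefore write
\[u\langle w\rangle=\nu_W[u(0)],\qquad x\langle w\rangle=x'\langle w\rangle+x''\langle w\rangle\]
for each half $u$ and array $x$. Each $w\in R_d$ is the sum of a word of length at most $2d$.

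Now suppose that $\sigma=\sigma_\varepsilon$ controls $u$. Then $\sigma_W[u(0)]\approx\nu_W[u(0)]$. This follows by induction on the length of $W$, since
\[\sigma_g[\nu_W[u(0)]]\approx\nu_W[\sigma_g[u(0)]]\approx\nu_W[\nu_g[u(0)]]\approx\nu_{gW}[u(0)].\]
Using (R1) and~\eqref{eq:conj}, we conclude that
\[\sigma_W[x(g)]\approx x\langle w+g\rangle\]
for every array $x$ in $\varepsilon$, every $g\in G\cup\{0\}$, and every word $W$ of length at most $2d$ with sum $w$. Apply $\sigma_W$ to the relations (R4) for $\varepsilon$. This shows that all local equations hold at all $w\in R_d$, with $x\langle\cdot\rangle$ in place of $x(\cdot)$ and $\approx$ in place of equality.

Put $T^\theta\langle w\rangle=A_1^\theta\langle w\rangle+A_2^\theta\langle w\rangle+A_3^\theta\langle w\rangle$. For $\varphi=(\theta,\theta',g)\in F$, combine the nine equations~\eqref{E1} and cancel $S_0^\varphi\langle w\rangle$. By distributivity,
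\begin{equation}\label{eq:forbid}
T^\theta\langle w\rangle\,T^{\theta'}\langle w+g\rangle\approx0.
\end{equation}
In the same way, \eqref{E2} and~\eqref{E3} give $\sum_\theta T^\theta\langle w\rangle\approx1$. By (R5), $T^{\theta_0}\langle0\rangle\approx1$.

Since $1\not\approx0$, for each $w\in R_d$ we can choose a tile $\tau(w)$ with $T^{\tau(w)}\langle w\rangle\not\approx0$, and we can take $\tau(0)=\theta_0$. By~\eqref{eq:forbid} and Proposition~\ref{prop:ring}(4), $\tau$ is a tiling.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Given $x$, compute $\Pi$ by Lemma~\ref{lem:tiling}. If $M_0=M(P(\Pi))$ is undefined, let $M_x$ be the non-Desargues matroid. Otherwise, let $M_x=M_0^{(k)}$ with $k=\lceil C_2|\Theta|^2d^2\rceil$. This matroid has rank three and polynomially many elements, so its circuits can be listed in polynomial time.

If $x\in\mathcal{L}$, then $\Z^2$ has a tiling. By Propositions~\ref{prop:solution} and~\ref{prop:matroid}, $M_0$ is defined and is representable over a division ring of characteristic zero. The same is then true of $M_x$, and Lemma~\ref{lem:rep} applies.

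Conversely, suppose that $M_x$ has a derived matroid. Then $M_x$ is not the non-Desargues matroid~\cite{AKW}, so $M_0$ is defined. By Lemma~\ref{lem:network} and Proposition~\ref{prop:sound}, $R_d$ has a tiling. Hence $x\in\mathcal{L}$.

The problem lies in $\NEXP$, for matroids of any rank: guess the dependent sets of a matroid on $\C(M)$, and check the matroid axioms and the conditions of Lemma~\ref{lem:A0}.
\end{proof}

\section{Comparison with earlier constructions}\label{sec:comparison}

\subsection{Adjoints}

A good characterization of a property provides certificates, checkable in polynomial time, both when the property holds and when it fails. For adjoints, neither kind exists.

\begin{corollary}\label{cor:NP}
The problem of deciding whether a matroid of corank three, given by its bases, has an adjoint is $\NEXP$-complete. It lies neither in $\NP$ nor in $\coNP$.
\end{corollary}
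\begin{proof}
The first statement is dual to Theorem~\ref{thm:main}. By the nondeterministic time hierarchy theorem~\cite{Cook}, $\NEXP\not\subseteq\NP$. If $\NEXP\subseteq\coNP$, then $\NEXP=\EXP$ is closed under complements, so that again $\NEXP\subseteq\NP$.
\end{proof}

By contrast, representability of a rank-three matroid over $\mathbb{R}$ or $\mathbb{C}$ can be decided in polynomial space~\cite{Canny}. Unless $\mathsf{PSPACE}=\NEXP$, the combinatorial condition is thus harder to test than these sufficient conditions.

\subsection{The combinatorial derived matroid}

By a \emph{rule} we mean a deterministic algorithm that takes the circuits of $M$ and a set $A\subseteq\C(M)$, and declares $A$ dependent or independent. A rule \emph{succeeds} on $M$ if the sets declared dependent are the dependent sets of a derived matroid of $M$.

\begin{corollary}\label{cor:rule}
No polynomial-time rule succeeds on all matroids of rank three that are representable over a division ring. If a rule running in time $2^{\mathrm{poly}}$ succeeds on all of them, then $\EXP=\NEXP$.
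\end{corollary}
\begin{proof}
By Theorem~\ref{thm:main}, such a rule succeeds on $M_x$ if and only if $x\in\mathcal{L}$. Success means that the axioms for dependent sets and the conditions of Lemma~\ref{lem:A0} hold. The rank condition can be replaced by the independence of the fundamental circuits of one fixed basis. Each condition is then a universal statement about at most three subsets of $\C(M)$. So success is in $\coNP$ for a polynomial-time rule, and in $\EXP$ for an exponential-time rule. In the first case we would have $\NEXP\subseteq\coNP$, which is false.
\end{proof}

The matroid $\delta M$ is computed in exponential time, since its construction takes at most $2^{|\C(M)|}$ rounds. By Lemma~\ref{lem:A0}, it is a derived matroid whenever its rank is $n(E)$. So the conjecture that $\delta M$ is an adjoint of $M^*$ whenever one exists~\cite[Conjecture 7.6]{FJK} would imply $\EXP=\NEXP$. The same holds for every modification of the construction that still runs in exponential time. This conclusion is conditional, unlike the first statement of Corollary~\ref{cor:rule}.

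\subsection{Tensor products}

\begin{corollary}
Given a matroid $M$ of rank three and a complete graph $K_k$, it is $\NEXP$-complete to decide whether $M$ has a tensor product with $M(K_k)$.
\end{corollary}
\begin{proof}
The problem is in $\NEXP$, since we can guess the rank function. For hardness, output the pair $(M_0,K_k)$ from the proof of Theorem~\ref{thm:main}. If $M_0$ is undefined, output instead the non-Desargues matroid and $K_4$, which have no tensor product~\cite{BGILPS}.

If $x\in\mathcal{L}$, take the tensor product over $\Q$ of a representation of $M_0$ and the usual rational representation of $M(K_k)$. This represents a tensor product of the two matroids. Conversely, a tensor product gives a tiling of $R_d$, by Lemma~\ref{lem:network} and Proposition~\ref{prop:sound}.
\end{proof}

\section{Suggestions for further research}\label{sec:further}

We have determined the complexity of the existence of a derived matroid, both in general and in the smallest rank where it can fail. Our proof relies on parallel elements and on noncommutative coordinates, and it is natural to ask how far either is needed.

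\begin{question}
Does the problem remain $\NEXP$-complete for simple matroids of rank three?
\end{question}

\begin{question}
Corollary~\ref{cor:rule} concerns division rings. Can a polynomial-time rule succeed on all matroids that are representable over a commutative field, when no representation is supplied?
\end{question}

\begin{question}
For which minor-closed classes of matroids can the existence of a derived matroid be decided in polynomial time?
\end{question}

\end{document}
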